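# Regular-to-Chaotic Tunneling Rates: A Semiclassical Bound from the Natural Boundaries of KAM Tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the bound $\gamma\le\exp[-2(S-o(1))/\hbar]$ for tunneling rates out of a regular island of a kicked system, away from level crossings. The action $S$ is an explicit classical integral. Each KAM torus contributes the imaginary angle to which it can be continued before it meets its natural boundary or the absorbing region. The bound accounts for all nonlinear resonances and their interference, at any kicking strength. For the standard map it applies to the low-lying states for almost every kicking strength with a stable center and all sufficiently small $\hbar$. In the integrable models of direct and resonance-assisted tunneling, $S$ reproduces the known actions. A matching lower bound is not proved.

---

A quantum state on a regular island leaks into the chaotic sea, although invariant tori confine all classical orbits [1]. For an energy barrier, the exponent of such a decay rate $\gamma$ is a classical action. Which quantity takes over this role in a nonintegrable system as $\hbar\to0$ remains unsettled [2].

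Two mechanisms are well established: direct tunneling [3] and tunneling assisted by nonlinear resonances [4,5]. Löck, Bäcker, Ketzmerick, and Schlagheck [6] joined them by writing $\gamma$ as a sum over chains of resonance-assisted steps, each ending with a direct step. Later work built a resonance chain into the integrable approximation [7] and evaluated the rates by complex paths [8,9]. These predictions agree well with numerical data. However, they retain a few selected resonances and have no error estimate, whereas ever more resonances are resolved as $\hbar\to0$. Rigorous normal forms control all resonances, but give only bounds of the form $\exp(-\mathrm{const}\,\hbar^{-\alpha})$ with $\alpha<1$ [10].

The obstacle to a WKB treatment is that complexified KAM tori end at natural boundaries [4,11]. Shudo and Ikeda linked the enhancement of tunneling to these boundaries [12]. We know of no earlier estimate of the rate in terms of them.

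Here we derive such an estimate from the exact tori of the mixed system. No integrable approximation of the island enters, and no resonance has to be selected.

We take $q,p$ modulo $2\pi$ and $\hbar=2\pi/N$ with $N$ even. The potential $V$ is real, periodic, and entire. The classical and quantum maps are
$$f(q,p)=\big(q+p,\;p-V'(q+p)\big),\qquad U=e^{-iV(q)/\hbar}e^{-ip^2/2\hbar}.$$
The opening is the region $q\in\Omega$, where $\Omega$ is a nonempty finite union of closed intervals. Let $\Pi$ project onto its position states. An eigenvalue $\lambda$ of the open map $U_{\rm o}=(1-\Pi)U$ has the rate $\gamma=-2\ln|\lambda|$.

Let $X$ be a nonempty closed set outside the opening, such as the center of the island or one of its tori. A family of unit vectors $\varphi$ is *concentrated on* $X$ if $\mathrm{Op}(\chi)\varphi=O(\hbar^\infty)$ for every smooth $\chi$ vanishing near $X$. Here $\mathrm{Op}$ is Weyl quantization.

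A *separating torus* is an analytic embedded circle $k(\theta)=(k_q,k_p)$ which misses the opening, bounds a disc with $X$ in its interior, and satisfies $f(k(\theta))=k(\theta+\omega)$ with $\omega/2\pi$ Diophantine. These tori are nested, and we label them by the enclosed area $2\pi I$. Define
$$\sigma(I)=\sup\{s:\ k \text{ is holomorphic and } k_q\notin\Omega+2\pi\mathbb Z \text{ for } |\mathrm{Im}\,\theta|<s\},$$
and put $\sigma(I)=0$ if no separating torus has action $I$. Picard's theorem shows that $\sigma(I)$ is finite. Our result is
$$\gamma\le e^{-2S'/\hbar}\quad\text{for every}\quad S'<S\equiv\int\sigma(I)\,dI .\tag{1}$$
The integral is read as an upper integral, so measurability plays no role. The precise statement is as follows.

**Theorem.** *Fix $S'<S$ and $M>0$, and let $\varphi$ be concentrated on $X$. For all sufficiently large even $N$:*

*(a) There is a state $\psi=\varphi+O(\hbar^M)$ whose loss per period obeys $\|\Pi UU_{\rm o}^n\psi\|^2\le e^{-2S'/\hbar}$ for $0\le n\le\hbar^{-M}$.*

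*(b) Suppose that $U\varphi=z\varphi$ and that no other eigenvalue of $U$, counted with multiplicity, lies within $\hbar^M$ of $z$. Then $U_{\rm o}$ has an eigenvector $\varphi+O(\hbar^\infty)$ whose rate obeys Eq. (1).*

Part (a) needs no spectral assumption and covers any power of the Heisenberg time. The condition in (b) removes only narrow windows around level crossings, where $\gamma$ has its peaks. We verify it below for the standard map.

The proof rests on a similarity transformation that nearly preserves the open map and amplifies states in the opening exponentially. We construct an operator $G\ge0$ and a number $S_\hbar\ge S''$, for some fixed $S''>S'$, with
$$G\varphi=O(\hbar^\infty),\qquad G\Pi=S_\hbar\Pi+O(\hbar^\infty).\tag{2}$$
We then find invertible matrices $W_t$, $0\le t\le1$, with $W_0=1$ and
$$\dot W_t=\big[G/\hbar+O(\varepsilon)\big]W_t,\qquad W_tUW_t^{-1}=U+O(\varepsilon),\qquad W_t\Pi W_t^{-1}=\Pi+O(\varepsilon),\tag{3}$$
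where $\varepsilon$ is an arbitrarily high power of $\hbar$. Exponential weights [13] and small complex deformations of phase space [14] are standard tools. Here the deformation must reach the natural boundaries, and the obvious choice $e^{tG/\hbar}$ could amplify the errors in $G$ exponentially.

The argument consists of (i) a quantum action near each torus, (ii) the weight $G$, (iii) an approximate deformation, (iv) its correction to an exact similarity, and (v) the derivation of Eq. (1).

We first choose a small $\eta>0$ depending on $S'$, and then a large integer $L$. The exponent of $\varepsilon$ tends to infinity with $L$, so $\varepsilon$ may absorb fixed powers of $N$. The letter $c$ denotes absolute exponents, of which finitely many occur. We put $w=\hbar^{1/\nu}$, where the integer $\nu\ge6$ exceeds twice each of them. A symbol is *slow* if its derivatives of order $n$ are $O(w^{-n})$ for all $n\ge0$.

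Three standard facts are used [15].

1. Slow symbols give uniformly bounded operators and obey the Moyal expansion, whose $\hbar^n$ term has $n$ derivatives on each factor. Also, $\mathrm{tr\,Op}(a)$ is $N$ times the mean of $a$, up to $O(\hbar^\infty)$.
2. If all derivatives of $a$ are bounded, then $U^{-1}\mathrm{Op}(a)U=\mathrm{Op}(Ea)$ with $Ea\sim(a+\sum_{n\ge2}\hbar^nD_na)\circ f$. The differential operator $D_n$ has order at most $2n$ and real entire coefficients. Indeed, the kick multiplies the Fourier mode $e^{ilp}$ by $\exp\{-i[V(q+l\hbar/2)-V(q-l\hbar/2)]/\hbar\}$.
3. If this $a$ is real and $g^{(l)}=O(w^{-l})$, then $g(\mathrm{Op}\,a)$ has the symbol
$$g(a)+\sum_{n\ge1}\hbar^n\sum_{l=1}^{2n}g^{(l)}(a)\,P_{nl}[a].\tag{4}$$
Here $P_{nl}$ is a universal polynomial in the derivatives of $a$, with $2n$ derivatives in total. The Helffer–Sjöstrand formula bounds the remainder at order $n$ by $O(\hbar^nw^{-2n-c})$.

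**(i)** A separating torus $k$ embeds its strip $|\mathrm{Im}\,\theta|<\sigma$ in $(\mathbb C/2\pi\mathbb Z)^2$. A zero of $k'$ would propagate under $\theta\mapsto\theta+\omega$ and force $k'\equiv0$. In the same way, $k(\theta_0+d)=k(\theta_0)$ makes $d$ a period. A real period is a multiple of $2\pi$. A nonreal one would extend $e^{ik_q}$ and $e^{ik_p}$ to doubly periodic entire functions, which are constant.

Set $\rho=(1-\eta)\sigma$. A holomorphic transversal vector field along $k$ provides symplectic coordinates. Finitely many Birkhoff steps, each losing arbitrarily little of the strip, then give an injective holomorphic chart $\kappa(\theta,J)$ near $\{|\mathrm{Im}\,\theta|\le\rho,\ J=0\}$. It is real for real arguments, satisfies $\kappa(\theta,0)=k(\theta)$, and gives
$$f:(\theta,J)\mapsto(\theta+\omega(J),J)+O(J^L).\tag{5}$$
We orient $\theta$ so that $p\,dq-(I+J)\,d\theta$ is exact. Then $J$ increases outward.

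We now correct $J$ to a quantum action $a=J+O(\hbar)$, real for real arguments and holomorphic in the chart. On the real phase space we extend $a$ smoothly, so that away from the torus it is negative inside and positive outside.

Give $J$ the degree 1 and $\hbar$ the degree $\nu$, and start from $a=J$. Suppose $Ea-a$ begins with a homogeneous term $r(\theta,J,\hbar)$ of degree $n<L$. By Eq. (5), $r$ is divisible by $\hbar$. At leading degree $E$ acts as the shift by $\omega$. Solving a cohomological equation therefore reduces $r$ to its angular average $\bar r(J,\hbar)$.

This average vanishes. Take $g(J)=F(J/w)$ with $F'$ smooth and compactly supported. By Eq. (4), the symbol of
$$U^{-1}g(\mathrm{Op}\,a)U-g(\mathrm{Op}\,a)=g(\mathrm{Op}\,Ea)-g(\mathrm{Op}\,a)$$
is $g'(J)\bar r+O(w^n)$ and is supported where $J=O(w)$. The trace of this operator is zero. Its leading order gives $\int F'(y)\bar r(y,1)\,dy=0$ for all $F$, so $\bar r=0$.

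By induction we arrive at an $a$ for which $Ea-a$ has degree at least $L$. For every $g$ as in Eq. (4) with $g'$ supported in $|J|\le w$, it follows that
$$[g(\mathrm{Op}\,a),U]=O(w^{L-1}).\tag{6}$$

**(ii)** Call a torus *good* if the following data are bounded by $C_0$:

- $1/I$, $\sigma$, and the Diophantine constants;
- the inverse size of the chart, and the bounds on $\kappa^{\pm1}$, $a$, and the remainders in (i);
- the inverse distances from the torus to $X$ and from $k_q(\{|\mathrm{Im}\,\theta|\le\rho\})$ to $\Omega$.

Every separating torus is good for large $C_0$. Hence $\int_{\rm good}\sigma\,dI\to S$ as $C_0\to\infty$, by monotone convergence.

Divide the $I$ axis into cells of length $w$. In each cell containing good tori, select one whose $\sigma$ is at least $1-\eta$ times their supremum. Its *band* is the real annulus on which $I+J$ lies in the cell, at least $\eta w$ from both ends.

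For each band choose a smooth $g(J)$, zero on the inner side, with $g'$ supported in the band, $0\le g'\le\rho/(1+\eta)$, and $g^{(l)}=O(w^{1-l})$. Let $g'$ take its maximal value on a length $(1-4\eta)w$. Summing over the bands, define
$$G=\sum g(\mathrm{Op}\,a),\qquad S_\hbar=\sum g(+\infty)\ge\frac{(1-4\eta)(1-\eta)^2}{1+\eta}\int_{\rm good}\sigma\,dI .$$
For small $\eta$ and large $C_0$ we have $S_\hbar\ge S''$. The symbol of $G$ is $0$ near $X$ and $S_\hbar$ near the opening, which gives Eq. (2). Equation (6) gives $[G,U]=O(\varepsilon)$.

Different bands remain separated in the complex domain. Consider curves $\Gamma=\kappa(\mathbb R+is,J)$ and $\Gamma'=\kappa'(\mathbb R+is',J')$ in two good charts, with $|s|\le\rho$, $|s'|\le\rho'$, and $J,J'\in[-w,w]$. We claim that
$$\mathrm{dist}(\Gamma,\Gamma')\le w^2\quad\Longrightarrow\quad I+J=I'+J'+O(w^2).\tag{7}$$

Take a point of $\Gamma'$ within $w^2$ of $\Gamma$ and iterate it $w^{-1/2}$ times. By Eq. (5) in the chart $\kappa$, the orbit stays within $O(w)$ of $\Gamma$, with action coordinate $J+O(w^2)$. By Eq. (5) in the chart $\kappa'$, it stays within $O(w^2)$ of $\Gamma'$. The Diophantine condition makes it $w^\alpha$-dense along $\Gamma'$, for some fixed $\alpha>0$.

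Thus all of $\Gamma'$ lies in the chart $\kappa$. Along $\Gamma'$, the action coordinate of $\kappa$ has bounded derivatives and equals $J+O(w^2)$ on a $w^\alpha$-dense set. Lagrange interpolation at $\lceil2/\alpha\rceil$ nodes with spacing of order $w^\alpha$ extends this estimate to all of $\Gamma'$. Integrating $p\,dq$ gives $I'+J'=n(I+J)+O(w^2)$ with an integer $n$. The same holds with the curves exchanged. Both actions are positive and bounded away from zero, so $n=1$. This proves Eq. (7). In particular, the bands are disjoint.

The classical deformation is
$$\Lambda_t:\ \kappa(\theta,J)\mapsto\kappa\big(\theta-itg'(J),J\big)$$
on each band, and the identity elsewhere. For $0\le t\le1$ it satisfies
$$\det D\Lambda_t=1,\qquad |\Lambda_tx-\Lambda_ty|\ge \mathrm{const}\,w^2|x-y|.\tag{8}$$
The first relation is immediate. For the second, we may assume that $x$ lies in a band and that $|\Lambda_tx-\Lambda_ty|\le w^2$. By Eq. (7), $y$ lies in no other band, since actions in different bands differ by at least $2\eta w$. So either $y$ lies in the same band, or $\Lambda_ty=y$ is a real point of the chart. In the latter case its coordinates are real, by injectivity and complex conjugation. In both cases $\Lambda_t$ preserves the real parts of the coordinates of $x$ and $y$, which proves the estimate.

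**(iii)** The matrices $u_1=e^{iq}$ and $u_2=e^{ip}$ obey
$$u_1u_2=\zeta u_2u_1,\qquad U^{-1}u_iU=F_i(u_1,u_2),\tag{9}$$
where $\zeta=e^{-i\hbar}$, $F_1=e^{i\hbar/2}u_1u_2$, and $F_2=\Phi(F_1)u_2$. The function $\Phi(e^{iq})=\exp\{-i[V(q+\hbar)-V(q)]/\hbar\}$ is holomorphic on $\mathbb C\setminus\{0\}$, with locally uniform bounds as $\hbar\to0$.

We construct $A_i(t)=\mathrm{Op}(b_i)$ with
$$\dot A_i=[G,A_i]/\hbar+O(\varepsilon),\qquad A_i(0)=u_i,\tag{10}$$
for complex $|t|\le1+\eta$.

Expand Eq. (4) about $a=J$. On a band, the $\hbar^n$ coefficient of $G$ for $n\ge1$ becomes a sum of terms $g^{(l)}(J)$, $1\le l\le2n$, times holomorphic functions. The Moyal expansion turns Eq. (10) into
$$\partial_tb=-ig'\partial_\theta b+\sum_{n\ge1}\hbar^nT_nb .$$
The coefficients of the differential operators $T_n$ are holomorphic in $\theta$ and supported in $\mathrm{supp}\,g'$. Counting derivatives shows that $T_n$ costs at most $w^{-2n-1}\le w^{-3n}$ on slow symbols. The formal solution $b=\sum\hbar^nb^{(n)}$ is
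$$b^{(0)}_t=u_i\circ\Lambda_t,\qquad b^{(n)}_t(\theta,J)=\sum_{l=1}^n\int_0^t\big(T_lb^{(n-l)}_\tau\big)\big(\theta-i(t-\tau)g'(J),J\big)\,d\tau .$$

By induction, $b^{(n)}_t$ is holomorphic in $(t,\theta)$ wherever both $\theta$ and $\theta-itg'(J)$ lie in the strip of the chart. The arguments under the integral stay in this domain because the strip is convex. The domain contains all real $\theta$ with $|t|\le1+\eta$, and $w^{3n}b^{(n)}$ is slow. Truncation at $n=L$ gives Eq. (10). Since $b^{(0)}$ is bounded away from zero, the $A_i^{\pm1}$ are uniformly bounded.

The pair $A_i$ satisfies Eq. (9) up to $O(\varepsilon)$. For imaginary $t$ this holds because $e^{tG/\hbar}$ is unitary, conjugates $u_i$ to $A_i+O(\varepsilon)$, and commutes with $U$ up to $O(\varepsilon)$. The defects in Eq. (9) are holomorphic and bounded on the disc $|t|\le1+\eta$. The two-constants theorem on the right half-disc therefore carries the estimate to $0\le t\le1$. It multiplies the exponent of $\varepsilon$ by a positive factor depending only on $\eta$.

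**(iva)** From now on $0\le t\le1$, and $|\cdot|$ applied to matrices is the Hilbert–Schmidt norm. The embedding property (8) implies that
$$|Z|\le N^2\big(|[A_1,Z]|+|[A_2,Z]|\big)\qquad\text{if }\mathrm{tr}\,Z=0.\tag{11}$$

To show this, let functions of two phase-space points $(x,y)$ act on matrices, by left multiplication in $x$ and right multiplication in $y$. Termwise estimates of Fourier series show that, for all symbols used here, norms are $O(w^{-c})$ and products equal the quantized products up to $O(\hbar w^{-c})$.

Put $Y_i=[u_i,Z]$ and $\Xi_i=[A_i,Z]$. Expand $A_i$ in monomials and use the Leibniz rule, for instance $[u^n,Z]=\sum_{l=0}^{n-1}u^l[u,Z]u^{n-1-l}$. This gives
$$\Xi=\mathrm{Op}(\mu)Y+O(\hbar w^{-c}|Y|).$$
On the diagonal $x=y$, the $2\times2$ symbol $\mu$ is the Jacobian $\partial b^{(0)}_i/\partial u_j$. Its inverse is $O(1/w)$ by Eq. (8). The Jacobi identity also gives
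$$[A_i,Y_j]=[u_j,\Xi_i]+\big[[A_i,u_j],Z\big].$$
The last term is $O(\hbar w^{-c}|Y|)$, by the same expansion applied to $[A_i,u_j]$.

Consider the system $Y\mapsto(\mathrm{Op}(\mu)Y,\,[A_i,Y_j])$. Its symbol consists of $\mu(x,y)$ and the differences $b^{(0)}_i(x)-b^{(0)}_i(y)$. For $|x-y|\le w^c$, the matrix $\mu$ has inverse $O(1/w)$. Elsewhere one of the differences is bounded below by a fixed power of $w$, by Eq. (8). The symbol thus has a smooth left inverse with bounds $O(w^{-c})$. Quantizing it yields
$$|Y|\le O(w^{-c})|\Xi|+O(\hbar w^{-c})|Y|,$$
and the last term can be absorbed. Finally, expanding a traceless $Z$ in the orthogonal basis $u_1^ju_2^l$ gives $|Y|\ge2\sin(\pi/N)|Z|$. This proves Eq. (11).

**(ivb)** We now keep the exact pair $v_i=Wu_iW^{-1}$ close to the approximate pair $A_i$. The argument is a quantitative form of Weil's principle that cohomology controls the deformations of a representation [16].

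Fix $\varepsilon$ for this step and let $R=(A_1-v_1,A_2-v_2)$. While $|R|\le N^{-3}$, the $v_i^{\pm1}$ are bounded, and Eq. (11) holds for the $v_i$ with the constant $2N^2$. Define
$$\mathcal DZ=([Z,v_1],[Z,v_2]),\qquad \mathcal LR=R_1v_2+v_1R_2-\zeta(R_2v_1+v_2R_1).$$
The relation $v_1v_2=\zeta v_2v_1$ gives $\mathcal L\mathcal D=0$ and
$$\mathrm{tr}\big[Z(v_1v_2)^{-1}\mathcal LR\big]=\mathrm{tr}\big[\big(R_1[v_2,Z]+\zeta R_2[Z,v_1]\big)(v_1v_2)^{-1}\big].$$
So the transpose of $\mathcal L$ equals $\mathcal D$, up to bounded factors with bounded inverses. Both maps have rank $N^2-1$, and their nonzero singular values are at least $\mathrm{const}\,N^{-2}$.

The kernel of $\mathcal L$ therefore has dimension $N^2+1$. It is spanned by $\mathrm{Ran}\,\mathcal D$ together with $(v_1,0)$ and $(0,v_2)$. The last two directions are detected by the traces $\mathrm{tr}(v_i^{-1}R_i)$, which vanish on $\mathrm{Ran}\,\mathcal D$.

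By (iii), $|\mathcal LR|\le N^c(\varepsilon+|R|^2)$. The two traces obey the same bound. Indeed, Eq. (10) keeps $\det A_i$ constant up to a factor $1+O(N\varepsilon)$, so $\det(1+v_i^{-1}R_i)=1+O(N\varepsilon)$. With $\mathcal P$ the orthogonal projector onto $\mathrm{Ran}\,\mathcal D$, we obtain, for some $c\ge3$,
$$|R-\mathcal PR|\le N^c(\varepsilon+|R|^2).\tag{12}$$

Define $W_t$ by the smooth differential equation
$$\dot W=(G/\hbar+Z)W,\qquad \mathcal DZ=\beta\,\mathcal PR,\qquad \mathrm{tr}\,Z=0,$$
with $W_0=1$ and $\beta=4\|G\|/\hbar+1$. Then $\dot R=[G,R]/\hbar-\beta\mathcal PR+O(\varepsilon)$, and hence
$$\tfrac12\partial_t|R|^2\le-\tfrac12\beta|R|^2+\beta|R-\mathcal PR|^2+O(\sqrt N\varepsilon)|R| .$$
At $|R|=4N^c\varepsilon$, Eq. (12) gives $|R-\mathcal PR|\le|R|/2$, so the right-hand side is negative. Since $R(0)=0$, this value is never exceeded. Thus the solution exists up to $t=1$, and both $R$ and $Z$ are $O(\varepsilon)$ after absorbing powers of $N$. This is the first relation in Eq. (3).

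**(ivc)** The matrix $WUW^{-1}$ conjugates $v_i$ to $F_i(v_1,v_2)$ exactly, and $U$ does so up to $O(\varepsilon)$. Hence $D=WUW^{-1}U^{-1}$ commutes with both $v_i$ up to $O(\varepsilon\|D\|)$. Equation (11) gives $D=d\,[1+O(\varepsilon)]$ with $d=\mathrm{tr}\,D/N$. From $\det D=1$ and continuity in $t$ we get $d=1+O(\varepsilon)$. This is the second relation in Eq. (3).

For the third, let $|j\rangle$ be a position state in the opening and let $|z-e^{iq_j}|=1/N$. By the definition of $\sigma$, the symbol $b_1$ stays a fixed distance from $z$ on the bands. Elsewhere it equals $e^{iq}$. The symbol $\chi=(e^{iq}-z)/(b_1-z)$, set to 1 off the bands, is therefore slow.

The operator $\mathrm{Op}(\chi)(A_1-z)-(u_1-z)$ is $O(\hbar w^{-c})$, and its symbol is supported in the bands up to $O(\hbar^\infty)$. Since the bands stay away from the opening,
$$\mathrm{Op}(\chi)(A_1-z)(u_1-z)^{-1}=1+o(1).$$
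Consequently $(A_1-z)^{-1}$ and $(v_1-z)^{-1}$ are $O(N)$. Integration over $z$ shows that the rank-one spectral projector $W|j\rangle\langle j|W^{-1}$ of $v_1$ is bounded. It also shows that this projector fixes $|j\rangle$ and $\langle j|$ up to $O(\varepsilon)$, since these are right and left eigenvectors of $v_1$ up to $O(\varepsilon)$. The projector therefore equals $|j\rangle\langle j|+O(\varepsilon)$. Summing over $j$ completes Eq. (3).

**(v)** For any nonzero vector $\xi$, let $\xi_t$ be $W_t\xi$ normalized. Equation (3) gives
$$\partial_t\ln\|W_t\xi\|=\langle\xi_t|G|\xi_t\rangle/\hbar+O(\varepsilon).\tag{13}$$
If $\xi=\Pi\xi$, then $\xi_t=\Pi\xi_t+O(\varepsilon)$. Equation (2) then gives $\|W_1\xi\|\ge\frac12e^{S_\hbar/\hbar}\|\xi\|$. Taking $\xi=\Pi UU_{\rm o}^n\psi$ and using Eq. (3) again, we find for every $\psi$
$$\|\Pi UU_{\rm o}^n\psi\|\le4e^{-S_\hbar/\hbar}\|W_1\psi\|,\qquad 0\le n\le\hbar^{-M}.\tag{14}$$

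For part (a), take $\psi=W_1^{-1}\varphi$. Since $G\ge0$, the evolution in Eq. (3) is bounded backward in $t$. The constant vector $\varphi$ solves it up to $O(\varepsilon)$. Duhamel's formula gives $\psi=\varphi+O(\varepsilon)$, and Eq. (14) proves (a).

For part (b), let $\xi$ be a unit vector with $\|(U_{\rm o}-z)\xi\|=\delta\le1$. Then $\|\Pi U\xi\|^2=1-\|U_{\rm o}\xi\|^2\le2\delta$, so $\|(U-z)\xi\|\le3\sqrt\delta$. The spectral gap gives
$$\mathrm{dist}(\xi,\mathbb C\varphi)\le3\hbar^{-M}\sqrt\delta .\tag{15}$$
Because $\Pi\varphi=O(\hbar^\infty)$, the map $U_{\rm o}$ is block diagonal on $\mathbb C\varphi\oplus\varphi^\perp$ up to $O(\hbar^\infty)$. By Eq. (15), the second block has resolvent $O(\hbar^{-2M})$ at $z$. Perturbation theory yields an eigenvalue $\lambda=z+O(\hbar^\infty)$ with a unit eigenvector $\psi=\varphi+O(\hbar^\infty)$.

By Eq. (3), the normalized vector $W_t\psi$ satisfies Eq. (15) with $\delta=O(\varepsilon)$. Equations (2) and (13) then give $\|W_1\psi\|\le2$. Since $1-|\lambda|^2=\|\Pi U\psi\|^2$, Eq. (14) proves (b). ∎

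We now apply the theorem to the standard map, $V=K(1-\cos q)$ with $0<K<4$. Let $X$ be the central fixed point, with $0\notin\Omega$. Its rotation angle obeys $\cos\omega=1-K/2$. For $K\ne2,3$ the first Birkhoff invariant is proportional to the average of $q^4$ over the linearized motion, and so is nonzero. KAM theory [17] then gives separating tori of positive measure, and $S>0$. Part (a) thus gives an exponential bound for all these $K$, including the value $K=3.5$ studied in Ref. [6].

**Corollary.** *For almost every $K\in(0,4)$, every fixed quantum number $m$, and every $S'<S$, the rate of the $m$th regular state obeys Eq. (1) for all sufficiently large even $N$.*

The proof compares level velocities, as in Ref. [18]. Restrict $K$ to a compact interval and put $B=1-\cos q$. An eigenvalue $e^{-i\phi}$ of $U$ moves with velocity $\partial_K\phi=\langle B\rangle/\hbar$.

Fix $m_1>m$ and remove small neighborhoods of finitely many resonant values of $K$. Perturbation theory about the linearized map gives the first $m_1$ quasimodes, analytic in $K$, with phases $\phi_n=(n+\frac12)\omega+O(\hbar)$. We take their errors, and the $K$ derivatives of the errors, to be $O(\hbar^{10})$. Let $Q$ project onto their span, and let $\tilde U$ be the unitary polar factor of $QUQ+(1-Q)U(1-Q)$. It commutes with $Q$, and $\tilde U-U$ is $O(\hbar^6)$ together with its $K$ derivative.

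The operator $B+U^{-1}BU$ has the symbol $2-\cos q-\cos(q+p)$, with a single nondegenerate zero at $X$. Fix any $C_1$. By the harmonic approximation, the eigenspace below $C_1\hbar$ is arbitrarily close to lying in $\mathrm{Ran}\,Q$ once $m_1$ is large and $\hbar$ is small. For an eigenvector of $\tilde U$ orthogonal to $\mathrm{Ran}\,Q$ we then have
$$2\langle B\rangle=\langle B+U^{-1}BU\rangle+O(\hbar^6)\ge C_1\hbar/2 .$$
Choose $C_1$ large. Then each such eigenphase, followed analytically in $K$, moves relative to $\phi_m$ with a velocity between 1 and $O(N)$.

Each of these phases lies within $2\hbar^4$ of $\phi_m$ modulo $2\pi$ on a set of $K$ of measure $O(N\hbar^4)$. The total measure is $O(N^{-2})$, which is summable. The other $\phi_n$ stay a fixed distance from $\phi_m$. By the Borel–Cantelli lemma, the gap condition holds with $M=4$ for almost every $K$ and all large $N$. For irrational $\omega/2\pi$ the quasimode exists to all orders, so the isolated eigenvector is concentrated on $X$. Exhausting $(0,4)$ up to a null set by such intervals proves the corollary. ∎

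It remains to compare $S$ with the two mechanisms combined in Ref. [6]. These comparisons use integrable flows and are not part of the proof.

For direct tunneling, take $H=p^2/2+V(q)$, with tori extending to the edge $q_{\rm o}$ of the opening. A torus continued from its turning point $q_t$ reaches $q_{\rm o}$ at the imaginary angle
$$\omega\int_{q_t}^{q_{\rm o}}\frac{dq}{|p|}=-\partial_I\int_{q_t}^{q_{\rm o}}|p|\,dq .$$
If this is the first obstruction on every torus, then $S=\int|p|\,dq$ on the initial torus. This is exactly the WKB action.

For resonance-assisted tunneling, take the pendulum $H=y^2/2m_r+2\mathcal V\cos r\theta$ with $y=I-I_{r:s}$. Here the tori end at singularities of elliptic functions. For $y^2\gg m_r\mathcal V$ their nome is $m_r\mathcal V/2y^2$ to leading order, so $\sigma\simeq r^{-1}\ln(2y^2/m_r\mathcal V)$. Between two degenerate tori a distance $\Delta I$ apart,
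$$\int\sigma\,dI\simeq\frac{\Delta I}{r}\,\ln\frac{(\Delta I)^2}{2e^2m_r\mathcal V}.$$
This is the known action for crossing the resonance [4,9]. For integrable motion, the integral of the distance to the nearest singularity is also Landau's exponent for semiclassical matrix elements [19]. The two mechanisms therefore correspond to the two ways in which a complex torus can end: at the opening or at a singularity.

In summary, the tunneling exponent of a regular state away from level crossings is at least $2\int\sigma\,dI$. Neither the accumulation of resonances nor interference between tunneling paths can lower it further. The result is one-sided and asymptotic. It gives no prefactors, so the methods of Refs. [6–9] remain the tools for moderate $\hbar$.

We conjecture that $S$ is the true exponent when almost all confining tori are analytic and reach their natural boundaries before the opening. The heuristic reason is that the Fourier coefficients of such a torus, which approximate matrix elements across $r$ quanta, have exactly the exponential decay rate $\sigma$. A proof would have to exclude cancellations between paths, and this remains open.

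---

[1] M. J. Davis and E. J. Heller, J. Chem. Phys. **75**, 246 (1981).

[2] A. Shudo, *Chaos and Quantum Tunneling*, arXiv:2604.12926; Y. Hanada, A. Shudo, and K. S. Ikeda, Phys. Rev. E **91**, 042913 (2015).

[3] A. Bäcker, R. Ketzmerick, S. Löck, and L. Schilling, Phys. Rev. Lett. **100**, 104101 (2008).

[4] O. Brodier, P. Schlagheck, and D. Ullmo, Ann. Phys. (N.Y.) **300**, 88 (2002).

[5] C. Eltschka and P. Schlagheck, Phys. Rev. Lett. **94**, 014101 (2005).

[6] S. Löck, A. Bäcker, R. Ketzmerick, and P. Schlagheck, Phys. Rev. Lett. **104**, 114101 (2010).

[7] N. Mertig, J. Kullig, C. Löbner, A. Bäcker, and R. Ketzmerick, Phys. Rev. E **94**, 062220 (2016).

[8] N. Mertig, S. Löck, A. Bäcker, R. Ketzmerick, and A. Shudo, EPL **102**, 10005 (2013).

[9] F. Fritzsch, A. Bäcker, R. Ketzmerick, and N. Mertig, Phys. Rev. E **95**, 020202(R) (2017).

[10] G. Popov, Ann. Henri Poincaré **1**, 249 (2000); D. Bambusi, S. Graffi, and T. Paul, Asymptot. Anal. **21**, 149 (1999).

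[11] J. M. Greene and I. C. Percival, Physica D **3**, 530 (1981).

[12] A. Shudo and K. S. Ikeda, Phys. Rev. Lett. **109**, 154102 (2012).

[13] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[14] B. Helffer and J. Sjöstrand, Mém. Soc. Math. France **24–25** (1986); M. Hitrik, J. Sjöstrand, and S. Vũ Ngọc, Amer. J. Math. **129**, 105 (2007).

[15] M. Zworski, *Semiclassical Analysis* (AMS, 2012), Ch. 4; M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge, 1999), Chs. 7 and 8; for periodic phase space, A. Bouzouina and S. De Bièvre, Commun. Math. Phys. **178**, 83 (1996).

[16] A. Weil, Ann. of Math. **80**, 149 (1964).

[17] C. L. Siegel and J. K. Moser, *Lectures on Celestial Mechanics* (Springer, 1971); J. Pöschel, Commun. Pure Appl. Math. **35**, 653 (1982).

[18] A. Hassell, Ann. of Math. **171**, 605 (2010); S. Gomes and A. Hassell, arXiv:1811.11346.

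[19] L. D. Landau and E. M. Lifshitz, *Quantum Mechanics*, 3rd ed. (Pergamon, 1977), §51.
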